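\documentclass[11pt]{amsart}
\usepackage{amscd,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{theorem3}{Theorem 3}
\newtheorem*{presentationlemma}{Presentation Lemma}
\newtheorem*{orbitlemma}{Orbit Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}[example]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\topic}[1]{\smallbreak\noindent{\bf #1.}\par\nobreak}

\begin{document}

\title{A short computation of the cohomotopy sets of $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given of the theorems of Kirby, Melvin and Teichner that classify the maps from a closed oriented $4$-manifold $X$ to $S^3$ and to $S^2$. Collapsing the $1$-skeleton turns $X$ into the mapping cone of a map between wedges of spheres, from which a presentation of the group $[X,S^3]$ can be read off. The set $[X,S^2]$ is obtained from one observation about principal bundles, which streamlines an argument of Auckly and Kapitanski for $3$-manifolds.
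\end{abstract}

\maketitle
\parskip 4pt

Throughout this note $X$ is a smooth $4$-manifold that is closed, connected and oriented. Write $\pi^n(X)=[X,S^n]$, and let $\F_k(X)$ be the set of framed bordism classes of closed, normally framed $k$-dimensional submanifolds of $X$. In the square
$$
\begin{CD}
\pi^n(X) @>{\cong}>> \F_{4-n}(X)\\
@V{h^n}VV @VV{h_{4-n}}V \\
H^n(X) @>{\cong}>> H_{4-n}(X)
\end{CD}
$$
the Pontryagin--Thom bijection lies over Poincar\'e duality. Here $h^n[f]$ is the pull back by $f$ of the generator of $H^n(S^n)$, and $h_k$ takes a submanifold to its homology class. Classically $h^n$ is a bijection for $n=1$ and $n\ge4$. The two remaining cases are the subject of the following theorems of Kirby, Melvin and Teichner \cite{KMT}, and our aim is to prove them more simply.

Call $X$ \emph{odd} if $\alpha\cdot\alpha$ is odd for some $\alpha\in H_2(X)$, and \emph{even} if not. Call it \emph{spin} if $w_2(X)=0$.

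\begin{theorem1}
For odd $X$, the homomorphism $h_1:\F_1(X)\to H_1(X)$ is bijective. For even $X$, it belongs to an exact sequence of abelian groups
\begin{equation}\tag{\textbf{e}}
0\longrightarrow\Z_2\longrightarrow\F_1(X)\overset{h_1}{\longrightarrow}H_1(X)\longrightarrow0
\end{equation}
whose class is sent to $w_2(X)$ by the injection $\Ext(H_1(X),\Z_2)\to H^2(X;\Z_2)$ of the universal coefficient theorem. In that case the following are equivalent: {\rm(\textbf{e})} splits; $\F_1(X)\cong H_1(X)\oplus\Z_2$; $X$ is spin.
\end{theorem1}

The kernel of $h_1$ was found by Steenrod \cite{Steenrod}, and Taylor \cite{Taylor} determined the extension using the theory of Larmore and Thomas \cite{LT}. The proof in \cite{KMT} finds the kernel by constructing bordisms. It then finds the extension by means of a Bockstein homomorphism and an analysis of framings along non-orientable surfaces. That method was carried to higher dimensions by Konstantis \cite{Konstantis} and by Jung and Rot \cite{JR}. Kosanovi\'c \cite{Kosanovic} computes the first homology of the frame bundle of $X$, by way of central extensions of $\pi_1(X)$, and notes that this yields another proof.

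The proof in Section 1 obtains the kernel and the extension together, from a cofibration sequence. It involves no framings, Steenrod operations or Postnikov towers. Its inputs are the Hurewicz theorem, the Wu formula and the group $\pi_4(S^3)=\Z_2$. The cell structure it uses is of the kind introduced by Whitehead \cite{Whitehead} for simply connected $4$-complexes.

\begin{theorem2}
A class $\alpha\in H_2(X)$ is in the image of $h_2:\F_2(X)\to H_2(X)$ if and only if $\alpha\cdot\alpha=0$. Framed link translation {\rm(see Section 2)} is an action of $\F_1(X)$ on $\F_2(X)$ whose orbits are the nonempty fibers $\F_2^\alpha=h_2^{-1}(\alpha)$. For any $[F]\in\F_2^\alpha$, the stabilizer of $[F]$ is the image of the homomorphism
$$
\tau_\alpha:\F_3(X)\longrightarrow\F_1(X),\qquad [Y]\longmapsto 2\,[F\cap Y],
$$
which depends only on $\alpha$. Hence $\F_2^\alpha$ is a torsor for $\coker(\tau_\alpha)$.
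\end{theorem2}

Two proofs are given in \cite{KMT}. One constructs framed bordisms in $X\times I$ by hand. The other, like Taylor's enumeration \cite{Taylor}, uses fibrations of function spaces and the free loop spaces of classifying spaces.

We follow instead the plan of Auckly and Kapitanski \cite[\S2]{AK}, who classify maps from a $3$-manifold to $S^2$ by conjugating them with maps to $S^3$. Koshkin \cite{Koshkin} extended this to maps from $3$-complexes to homogeneous spaces. Those papers compute a characteristic class of an auxiliary bundle and then set up a fibration of function spaces. Here both steps are replaced by statement $(*)$ of Section 2, applied once to $X$ and once to $X\times I$. The same argument proves the third theorem of \cite{KMT}.

\begin{theorem3}
Let $T$ be a closed abelian subgroup of a topological group $G$ such that $G\to G/T$ has local sections, and let $Z$ be a CW-complex. In the sequence
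$$
[Z,T]\overset{\kappa_u}{\longrightarrow}[Z,G]\longrightarrow[Z,G/T]\overset{h}{\longrightarrow}[Z,BT]\longrightarrow[Z,BG],
$$
the image of $h$ consists of the classes that become trivial in $[Z,BG]$, and the nonempty fibers of $h$ are the orbits of $[Z,G]$. The stabilizer of the class of $u:Z\to G/T$ is the image of the homomorphism $\kappa_u[v]=[\kappa\circ(u,v)]$, where $\kappa(gT,t)=gtg^{-1}$.
\end{theorem3}

Local sections always exist when $G$ is a Lie group. They are assumed tacitly in \cite{KMT}, and the hypothesis cannot simply be dropped (Remark \ref{rem:sections}).

\setcounter{section}{-1}
\section{Preliminaries}

This section fixes notation and states the textbook facts on which the proofs rest.

\topic{Framed submanifolds}

Choose a map $\rho:(B^n,\partial B^n)\to(S^n,*)$ of degree one. A framed submanifold $M$ of codimension $n$ has a tubular neighborhood $M\times B^n$, and its \emph{collapse map} equals $\rho\circ\pr$ on this tube and $*$ elsewhere. This defines the Pontryagin--Thom bijection, whose inverse takes the framed preimage of a regular value \cite[\S7]{Milnor}.

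We regard $S^3$ as the group of unit quaternions, with $*=1$. The pointwise product of the collapse maps of two links with disjoint tubes is the collapse map of their union. So $\pi^3(X)\cong\F_1(X)$ as groups, the operations being pointwise product and disjoint union. Based and free homotopy classes of maps to $S^3$ agree, and on $\pi_k(S^3)$ the pointwise product is the usual sum. The group structure on $\F_3(X)$ is that of $H_3(X)$.

\topic{The Hopf invariant}

For $f:S^3\to S^2$, the Hopf invariant $H(f)$ is the value on the $4$-cell of the square of a generator of $H^2(S^2\cup_fe^4)$. Up to sign it is also the linking number of two regular fibers \cite[\S17]{BT}. It defines an isomorphism $\pi_3(S^2)\cong\Z$ taking the Hopf map to $\pm1$, and the suspension
$$
\Sigma:\pi_3(S^2)\longrightarrow\pi_4(S^3)=\Z_2
$$
is onto, so is given by $H$ mod $2$ \cite[Corollary 4.24, \S4.B and \S4.J]{Hatcher}.

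\topic{Chains and duality}

A Morse function with one local maximum gives $X$, up to homotopy, a finite cell structure with a single $4$-cell. This cell is a cellular cycle, because $X$ is oriented. Let $X^k$ be the $k$-skeleton and $(C^*,\delta)$ the integral cellular cochain complex, and put
$$
C_k=C^{4-k},\qquad \partial=\delta .
$$
By Poincar\'e duality, cap product with a fundamental cycle gives (up to signs) a chain homotopy equivalence from $C_*$ to the singular chain complex of $X$. We may therefore use $C_*$ to compute the homology of $X$ and its universal coefficient sequence.

Since $\partial C_1=0$, there is a free resolution
$$
0\longrightarrow B\longrightarrow C_1\longrightarrow H_1(X)\longrightarrow0,\qquad B=\partial C_2 .
$$
A homomorphism $\phi:B\to\Z_2$ represents an element $[\phi]\in\Ext(H_1(X),\Z_2)$. By definition, the corresponding extension has middle group
\begin{equation}\label{eq:pushout}
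(C_1\oplus\Z_2)\,/\,\{(b,\phi(b)) : b\in B\},
\end{equation}
and the injection into $H^2(X;\Z_2)$ sends $[\phi]$ to the class of the cocycle $\phi\partial$.

Finally, the Wu formula says that $x^2=w_2(X)\smile x$ for all $x\in H^2(X;\Z_2)$ \cite[\S11]{MS}, and every class in $H_2(X)$ is represented by an embedded oriented surface \cite[\S1.2]{GS}. The surface can be made connected by tubing.

\section{Presentation of the group $\F_1(X)\cong\pi^3(X)$}

Theorem 1 will be read off from the following description by generators and relations.

\begin{presentationlemma}
There is a cocycle $w:C_2\to\Z_2$ representing $w_2(X)$ and an isomorphism
$$
\F_1(X)\ \cong\ (C_1\oplus\Z_2)\,/\,\{(\partial c,w(c)) : c\in C_2\}
$$
under which $h_1$ becomes $(b,\varepsilon)\mapsto[b]$.
\end{presentationlemma}

\begin{proof}
Collapsing $X^1$ to a point does not change $\pi^3$, since the outer terms vanish in the exact sequence of groups
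$$
[\Sigma X^1,S^3]\longrightarrow[X/X^1,S^3]\longrightarrow[X,S^3]\longrightarrow[X^1,S^3].
$$
The $2$-skeleton $W$ of $X/X^1$ is a wedge of $2$-spheres, so by the Hurewicz theorem $\pi_3(X^3/X^1,W)\cong H_3(X^3/X^1,W)$. The attaching map of the $4$-cell is zero in this group, because that cell is a cycle. It is therefore homotopic to a map $a:S^3\to W$. Thus $X/X^1$ is homotopy equivalent to the mapping cone $K$ of a map
$$
\psi:\ A=S^2\vee\dots\vee S^2\vee S^3\longrightarrow W,
$$
made up of the attaching maps of the $3$-cells and the map $a$. The resulting map $X\to K$ induces an isomorphism on $\pi^3$, and the identity on cellular cochains in degrees $\ge2$.

Now apply $[\,\cdot\,,S^3]$ to the cofibration sequence of $\psi$:
$$
[\Sigma W,S^3]\longrightarrow[\Sigma A,S^3]\longrightarrow[K,S^3]\longrightarrow[W,S^3]=0 .
$$
A cochain $c\in C^2$ assigns a degree to each sphere of $W$, and so can be viewed as a map $c:W\to S^2$. Suspension identifies the first group with $C^2$. The second is $C^3\oplus\pi_4(S^3)=C^3\oplus\Z_2$. The first arrow sends $c$ to
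$$
\Sigma(c\circ\psi)=(\delta c,\,w(c)),\qquad\text{where}\quad w(c)=H(c\circ a)\bmod 2 .
$$
This is the stated presentation. The map $\Sigma A\to S^3$ labelled $(b,\varepsilon)$ pulls the generator of $H^3(S^3)$ back to $b$, which gives the formula for $h_1$.

It remains to identify the homomorphism $w$. Let $M=W\cup_ae^4\subset K$. The map $c$ extends to a map $M\to S^2\cup_{c\circ a}e^4$ of degree one on the $4$-cell, so $H(c\circ a)$ is the value on that cell of the square of $c\in H^2(M)$. Suppose that $\delta c\equiv0\pmod2$. Then $c$ defines a mod $2$ cohomology class on $K$, and we let $x$ be its pull back to $X$. Both maps $M\to K\leftarrow X$ are isomorphisms on $H^4(\,\cdot\,;\Z_2)$, so naturality of cup products and the Wu formula give
$$
w(c)=\langle x^2,[X]\rangle=\langle w_2(X),\,x\frown[X]\rangle .
$$
In other words, $w$ agrees with $w_2(X)$ on every mod $2$ cycle in $C_2$. As $\Z_2$ is a field, $w$ is a cocycle representing $w_2(X)$.
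\end{proof}

\begin{proof}[Proof of Theorem 1]
By the lemma, $h_1$ is onto and its kernel is generated by $(0,1)$. This element is zero exactly when some $c\in C_2$ has $\partial c=0$ and $w(c)=1$. By the Wu formula, that happens exactly when $X$ is odd.

If $X$ is even, then $w$ vanishes on integral cycles, so $w=\phi\partial$ for some $\phi:B\to\Z_2$. The presentation becomes \eqref{eq:pushout}. Hence (\textbf{e}) has class $[\phi]$, whose image in $H^2(X;\Z_2)$ is $[\phi\partial]=w_2(X)$. In particular (\textbf{e}) splits if and only if $X$ is spin.

A splitting gives $\F_1(X)\cong H_1(X)\oplus\Z_2$. Conversely, given any such isomorphism, the finite group $\F_1(X)\otimes\Z_2$ is larger than $H_1(X)\otimes\Z_2$, so $(0,1)$ is nonzero in it. Some homomorphism $\F_1(X)\to\Z_2$ is then nonzero on $(0,1)$, and this splits (\textbf{e}).
\end{proof}

\begin{example}
Any cocycle representing $w_2(X)$ can be used in the lemma, since the substitution $(b,\varepsilon)\mapsto(b,\varepsilon+\lambda(b))$ changes $w$ to $w+\lambda\partial$. Given a Kirby diagram of $X$ in dotted circle notation, take the cells dual to its handles. Then $C_*$ is the handle chain complex, and the framing coefficients $n_i$ mod $2$ form such a cocycle \cite[\S5.7]{GS}. So $\pi^3(X)$ has a generator $x_j$ for each dotted circle and one more generator $y$, with relations
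$$
2y=0\qquad\text{and}\qquad\sum_j\ell_{ij}x_j=n_iy,
$$
where $\ell_{ij}$ is the linking number of the $i$th attaching circle with the $j$th dotted circle. For the manifold $E_{n,k}$ of \cite{KMT} the relations are $2y=0$ and $nx=ky$. The group is $\Z_{2n}$ for odd $k$, and $\Z_n\oplus\Z_2$ for even $k$.
\end{example}

\begin{remark}
It is noted in \cite{KMT} that the description of $h_1$ and of the class of (\textbf{e}) also holds for non-compact manifolds. To see this here, first let $N$ be a compact connected oriented $4$-manifold with boundary. Then $\F_1(N)\cong[N/\partial N,S^3]$, and the proof above applies to $N/\partial N$, with duality and the Wu formula in their relative forms. Now exhaust an open manifold by such $N$. Both $\F_1$ and $H_1$ commute with the direct limit, and a mod $2$ cohomology class is determined by its restrictions to the $N$.
\end{remark}

\section{Enumeration of the set $\F_2(X)\cong\pi^2(X)$}

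View $S^2$ as the unit imaginary quaternions, with $S^3$ acting by $g\cdot p=gpg^{-1}$. The stabilizer of $i$ is the unit circle $S^1\subset\mathbb C$, so $S^2=S^3/S^1$ and $g\mapsto g\cdot i$ is the Hopf map. Acting pointwise, $\pi^3(X)$ acts on $\pi^2(X)$. We first find the orbits and stabilizers of this action, and then express them in terms of framed submanifolds.

It is no harder to do the first step for any $G$, $T$ and $Z$ as in Theorem 3. For $u:Z\to G/T$, let
$$
Q_u=\{(x,g)\in Z\times G : gT=u(x)\}
$$
be the pull back of the principal $T$-bundle $G\to G/T$. Recall that homotopic maps from a CW-complex pull back isomorphic bundles \cite[Chapter 4]{Husemoller}.

\begin{orbitlemma}
Two classes $[u],[u']\in[Z,G/T]$ lie in the same orbit of $[Z,G]$ if and only if $Q_u\cong Q_{u'}$. The stabilizer of $[u]$ consists of the classes $[\kappa\circ(u,v)]$ with $v:Z\to T$.
\end{orbitlemma}

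\begin{proof}
Everything follows from a statement about maps themselves:
\begin{equation}\tag{$*$}
Q_u\cong Q_{u'}\quad\Longleftrightarrow\quad u'=f\cdot u\ \text{ for some } f:Z\to G .
\end{equation}
Indeed, such an $f$ gives the isomorphism $(x,g)\mapsto(x,f(x)g)$. Conversely, an isomorphism $(x,g)\mapsto(x,\varphi(x,g))$ satisfies $\varphi(x,gt)=\varphi(x,g)t$. So $f(x)=\varphi(x,g)g^{-1}$ does not depend on the choice of $g\in u(x)$, and $f\cdot u=u'$. The map $f$ is continuous because $g$ can locally be chosen continuously. This proves $(*)$, and with it the first assertion.

Next suppose that $u_s$ is a homotopy from $u$ to $f\cdot u$. The maps $(x,s)\mapsto u(x)$ and $(x,s)\mapsto u_s(x)$ on $Z\times I$ are homotopic. By $(*)$ for $Z\times I$, there is a homotopy $k_s:Z\to G$ with $u_s=k_s\cdot u$. Then $k_0k_s^{-1}f$ deforms $f$ to a map $f'$ with $f'\cdot u=u$. So the stabilizer of $[u]$ consists of the classes of maps that fix $u$ itself.

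Now $f'$ fixes $u$ exactly when $v(x)=g^{-1}f'(x)g$ lies in $T$ for all $x$ and all $g\in u(x)$. As $T$ is abelian, $v(x)$ is then independent of $g$, and $v$ is continuous as before. Thus the maps fixing $u$ are precisely the maps $\kappa\circ(u,v)$.
\end{proof}

Here is the definition of framed link translation from \cite{KMT}. Let $U$ be a round horizontal circle about the origin in the interior of $B^3$, framed in cylindrical coordinates by
$$
(\cos\theta\,\partial_r+\sin\theta\,\partial_z,\ -\sin\theta\,\partial_r+\cos\theta\,\partial_z).
$$
The linking number of $U$ with its push-off is $\pm1$. Given a framed link $L$ and a framed surface $F$ in $X$, move $L$ off $F$ and use its framing to identify a tube disjoint from $F$ with $L\times B^3$. The \emph{translate} of $F$ by $L$ is the framed surface
$$
L\cdot F=F\cup(L\times U).
$$

\begin{proof}[Proof of Theorem 2]
\emph{The image.} A framed surface can be pushed off itself, so its class has square zero. Conversely, if $\alpha\cdot\alpha=0$, then a connected oriented surface representing $\alpha$ has normal Euler number zero, and so can be framed.

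\emph{The action.} We show that translation is the pointwise action (compare the end of \cite[\S3]{KMT}). Let $\eta:B^3/\partial B^3\to S^2$ be the collapse map of $U$, with base point $*=i$. Circle bundles over a $3$-sphere are trivial, so $\eta$ lifts through the Hopf map:
$$
\eta=\rho\cdot i\qquad\text{for some}\quad\rho:(B^3,\partial B^3)\to(S^3,1).
$$
Since $H(\eta)=\pm1$, the degree of $\rho$ is $\pm1$. Orient $S^3$ so that it is $+1$, and use $\rho$ to form the collapse map $f$ of $L$. Let $u$ be the collapse map of $F$, formed with a tube disjoint from $L\times B^3$. On $L\times B^3$ we have $u=i$, so $f\cdot u=\eta\circ\pr$. Elsewhere $f=1$, so $f\cdot u=u$. Hence $f\cdot u$ is the collapse map of $L\cdot F$. In particular, translation is a well-defined action on bordism classes.

\emph{The orbits.} Principal circle bundles are classified by their Euler classes, and that of the Hopf bundle generates $H^2(S^2)$. So $Q_u\cong Q_{u'}$ if and only if $h^2[u]=h^2[u']$. By the Orbit Lemma, the orbits are the nonempty fibers of $h_2$.

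\emph{The stabilizers.} In our case $\kappa:S^2\times S^1\to S^3$ is given by
$$
\kappa(p,e^{i\theta})=\cos\theta+p\sin\theta .
$$
As in \cite{AK}, we compute its degree at the regular value $i$, whose preimages are $(i,i)$ and $(-i,-i)$. These are exchanged by the involution $(p,t)\mapsto(-p,\bar t\,)$, which preserves both $\kappa$ and the orientation. So $\deg\kappa=\pm2$.

Let $Y$ be a framed $3$-manifold transverse to $F$. Choose smooth maps $u:X\to S^2$ and $v:X\to S^1$ having $F$ and $Y$ as framed preimages of regular values $p$ and $t$. The link $F\cap Y$, framed by the framing of $F$ followed by that of $Y$, is the framed preimage of $(p,t)$ under $(u,v)$. Its class is therefore $[\sigma\circ(u,v)]$, where $\sigma:S^2\times S^1\to S^3$ is the degree one collapse map of the point $(p,t)$. By Hopf's degree theorem \cite[\S7]{Milnor}, $\kappa$ is homotopic to the pointwise power $\sigma^{\pm2}$, and so
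$$
[\kappa\circ(u,v)]=\pm2\,[F\cap Y],
$$
with a sign independent of $F$ and $Y$.

By Theorem 1 the kernel of $h_1$ is killed by $2$. So $2[F\cap Y]$ depends only on the intersection product $\alpha\cdot[Y]\in H_1(X)$, and does so additively. Thus $\tau_\alpha$ is a homomorphism depending only on $\alpha$. Every class $[v]\in\pi^1(X)$ arises from some $Y$, so the Orbit Lemma identifies the image of $\tau_\alpha$ with the stabilizer of $[F]$.
\end{proof}

\section{Proof of Theorem 3}

Identify $[Z,BT]$ and $[Z,BG]$ with the sets of isomorphism classes of principal bundles over $Z$ \cite[Chapter 4]{Husemoller}. Then $h[u]$ is the class of $Q_u$, and the last map of the sequence sends $Q$ to $Q\times_TG$. The map $\kappa_u$ is a homomorphism because $\kappa$ is one in its second variable. The assertions about orbits and stabilizers are the Orbit Lemma.

It remains to find the image of $h$. A principal $T$-bundle $Q$ is isomorphic to some $Q_u$ exactly when there is a $T$-equivariant map $\varphi:Q\to G$, with $u$ the induced map of orbit spaces. Such maps correspond, by $[q,g]\mapsto\varphi(q)g$, to $G$-equivariant maps $Q\times_TG\to G$, that is, to trivializations of $Q\times_TG$. \qed

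\begin{remark}\label{rem:sections}
Local sections enter the proof in \cite{KMT} where $EG\to EG/T$ is taken to be a principal bundle. For an arbitrary closed abelian subgroup the theorem can fail. Let $G$ be the group of absolutely summable sequences of rational numbers, with the $\ell^1$ norm, and let $T$ be the kernel of the sum map $G\to\mathbb R$. Each real number $r$ is the sum of a sequence in $G$ of norm $|r|$, so this map is open and $G/T\cong\mathbb R$. All paths in $G$ are constant. Taking $Z$ to be a point, the stabilizer is all of $[Z,G]=G$, whereas the image of $\kappa_u$ is $T$.
\end{remark}

\end{document}
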